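# Complete Algebraic Laws Beyond Simple Consistency Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly consistent databases are specified either by axioms on abstract executions or by forbidding cycles in dependency graphs. Cerone, Gotsman and Yang connected the two styles through a system of inequalities. They proved it complete for *simple* specifications, which have one guarantee besides write conflict detection, and showed that it can fail for two guarantees. We give a system that is complete for the strictly larger class of *nested* specifications. This class contains every model in their paper, including snapshot isolation and consistent prefix with serialisable transactions. We then show that none of the three requirements defining the class can be dropped. Without any one of them, recognising the dependency graphs of a model can be NP-complete and, unconditionally, beyond every finite positive system of inequalities. Finally, we determine the complexity of this problem for four standard models extended with any number of classes of serialisable transactions.

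## 1 Introduction

Distributed databases often weaken consistency for most transactions and let the programmer request stronger guarantees for a few. The resulting models combine several guarantees, and reasoning about them requires an understanding of how these interact.

Two formalisms are in common use. An *abstract execution* (§2) records which transactions are visible to which, and arranges all transactions in a total arbitration order. It is convenient for specifying a database. A *dependency graph* (§3) records only the conflicts between accesses to the same object. It is convenient for analysing programs and testing implementations. To pass from the first formalism to the second, one has to decide which graphs arise from the executions of a given model. This is the *strong correspondence problem* of Cerone, Gotsman and Yang [10].

They solve the problem for simple specifications: a graph arises from an execution exactly when the least solution of a certain system of inequalities is acyclic. They also give the following obstacle to going further [10, Appendix D.4]:

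$$T_1\xrightarrow{\mathsf{RW}}T_2\xrightarrow{\mathsf{WW}}T_3\xrightarrow{\mathsf{RW}}T_4\xrightarrow{\mathsf{WW}}T_1. \tag{$\dagger$}$$

Suppose that every transaction sees a prefix of the arbitration order, and that one of $T_1,T_3$ must see the other because both are marked serialisable. No execution has this graph, yet their system accepts it. This model, and snapshot isolation with serialisable transactions, are thus left without a characterisation in [10].

Our main result extends the completeness theorem to nested specifications (§4). These have two guarantees besides write conflict detection, subject to an inclusion condition and an anchoring condition. The proof in [10] repeatedly orders an arbitrary pair of unordered transactions. We instead obtain the whole arbitration order from a potential function on a weighted graph, and then define visibility by a closed formula.

We next show where the algebraic method stops (§5). Removing the inclusion condition, removing the anchoring condition, or allowing a third guarantee each yields a model that no finite positive system characterises. One such model is Red-Blue consistency with two independent classes of serialisable transactions. For a natural family of specifications we obtain a dichotomy: every member is nested or NP-complete.

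Lastly, we classify causal consistency, parallel snapshot isolation, prefix consistency and snapshot isolation with $k$ classes of serialisable transactions, for every $k$ (§6).

## 2 Abstract Executions

We use the framework of [8, 10]. For relations, $R;R'$ denotes composition and $R?$ reflexive closure, and $[U]$ is the identity on the set $U$. We write $a\,R\,b\,R'\,c$ for "$a\,R\,b$ and $b\,R'\,c$".

**Histories.** There is an infinite set $\mathsf{Obj}$ of objects. A transaction reads at most one value from each object, writes at most one value to each object, and may carry *marks*. Each finite combination of such reads, writes and marks is performed by infinitely many transactions. The set of writers of $x$ is $\mathsf{Writes}_x$. A *history* is a finite set of transactions.

**Definition 1.** An *abstract execution* is a triple $(\mathcal T,\mathsf{VIS},\mathsf{AR})$, where $\mathcal T$ is a history, $\mathsf{AR}$ is a strict total order on $\mathcal T$, and $\mathsf{VIS}\subseteq\mathsf{AR}$ is transitive. If $S$ reads $x$, then some writer of $x$ must be visible to $S$, and $S$ must read the value written by the $\mathsf{AR}$-last such writer.

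These are the *valid* executions of [10].

### 2.1 Specification of Weak Consistency Models

**Definition 2.** A *specification function* $\rho$ is given by a relation $|\rho|$ on transactions, and acts by $\rho(R)=|\rho|\cap R?$. A *guarantee* is a pair $(\rho,\pi)$ of specification functions. An execution satisfies it if
$$\rho(\mathsf{VIS});\mathsf{AR};\pi(\mathsf{VIS})\subseteq\mathsf{VIS}.$$
An *x-specification* $\Sigma$ is a set of guarantees.

This is a restatement of the definition in [10]. We define $\rho\cup\rho'$ by $|\rho\cup\rho'|=|\rho|\cup|\rho'|$.

**Examples of Specifications.** Let $|\rho_{\mathsf{Id}}|=\mathsf{Id}$, let $|\rho_{\mathsf{SI}}|$ be the complement of $\mathsf{Id}$, and let $|\rho_x|=[\mathsf{Writes}_x]$. For a mark $\mathsf m$, let $|\rho_{\mathsf m}|=[\mathsf m]$, the identity on the transactions carrying $\mathsf m$. These functions give three kinds of guarantee.

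- *Write conflict detection* on $Y\subseteq\mathsf{Obj}$ is $\mathsf{WC}(Y)=\{(\rho_x,\rho_x)\mid x\in Y\}$.
- The *prefix* guarantee $(\rho_{\mathsf{Id}},\rho_{\mathsf{SI}})$ requires $\mathsf{AR};\mathsf{VIS}\subseteq\mathsf{VIS}$.
- The guarantee $(\rho_{\mathsf m},\rho_{\mathsf m})$ makes $\mathsf{VIS}$ total on the transactions marked $\mathsf m$. We then call $\mathsf m$ a *colour*.

Causal consistency is $\mathsf{CC}=\emptyset$, and parallel snapshot isolation is $\mathsf{PSI}=\mathsf{WC}(\mathsf{Obj})$. Prefix consistency is $\mathsf{PC}=\{(\rho_{\mathsf{Id}},\rho_{\mathsf{SI}})\}$, and snapshot isolation is $\mathsf{SI}=\mathsf{PC}\cup\mathsf{PSI}$.

We write $\Sigma{+}k$ for $\Sigma$ extended with $k$ colours. A transaction may carry any subset of them. Thus $\mathsf{CC}{+}1$ is Red-Blue consistency [15]. The two non-simple models of [10], called $\Sigma_{\mathsf{SI+SER}}$ and $\Sigma_{\mathsf{CP}}$ there, are $\mathsf{SI}{+}1$ and $\mathsf{PC}{+}1$.

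## 3 Dependency Graphs

**Definition 3** ([1, 10]). A *dependency graph* $\mathcal G=(\mathcal T,\mathsf{WR},\mathsf{WW},\mathsf{RW})$ consists of a history and three relations for each object $x$.

1. $\mathsf{WR}(x)$ relates to each reader $S$ of $x$ exactly one transaction $T\ne S$, which writes the value that $S$ reads. We write $T\,\mathsf{WR}(x)\,S$.
2. $\mathsf{WW}(x)$ is a strict total order on the writers of $x$.
3. $\mathsf{RW}(x)=(\mathsf{WR}(x)^{-1};\mathsf{WW}(x))\setminus\mathsf{Id}$.

Omitting $x$ denotes the union over all objects. In the graph of an execution, each read of $x$ depends on the $\mathsf{AR}$-last visible writer of $x$, and $\mathsf{WW}(x)$ is the restriction of $\mathsf{AR}$ to the writers of $x$.

We say that $\Sigma$ *admits* $\mathcal G$ if $\mathcal G$ is the graph of an execution satisfying $\Sigma$. The *admission problem* for $\Sigma$ is to decide this, given $\mathcal G$.

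**Lemma 4.** Let $\mathsf{AR}$ be a strict total order on $\mathcal T$ and let $\mathsf{VIS}\subseteq\mathsf{AR}$ be transitive. Then $(\mathcal T,\mathsf{VIS},\mathsf{AR})$ is an execution with graph $\mathcal G$ if and only if
$$\mathsf{WR}\subseteq\mathsf{VIS},\qquad \mathsf{WW}\subseteq\mathsf{AR},\qquad \mathsf{VIS}\cap\mathsf{RW}^{-1}=\emptyset.$$

**Proof.** The second condition says that $\mathsf{WW}(x)$ is the restriction of $\mathsf{AR}$ to the writers of $x$. Assume it, and let $T\,\mathsf{WR}(x)\,S$. The writers of $x$ after $T$, other than $S$, are exactly the $T'$ with $S\,\mathsf{RW}(x)\,T'$. So $T$ is the last writer visible to $S$ exactly when $T$ is visible to $S$ and no such $T'$ is. ∎

**Specification using Dependency Graphs.** A *g-specification* is a set of functions $\delta$ with $\delta(\mathcal G)\subseteq(\mathsf{WR}\cup\mathsf{WW}\cup\mathsf{RW})^*$. It accepts the graphs for which every $\delta(\mathcal G)$ is irreflexive. As in [10, §5], we seek a g-specification that accepts exactly the graphs admitted by $\Sigma$. The two specifications then allow the same histories.

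An x-specification is *simple* if it is contained in $\mathsf{WC}(\mathsf{Obj})\cup\{(\rho,\pi)\}$ for some guarantee $(\rho,\pi)$. The main theorem of [10] characterises the graphs admitted by simple specifications.

## 4 Characterisation of Nested Consistency Models

**Nested x-specifications.** Let $\langle\Sigma\rangle=\bigcup_{(\rho,\pi)\in\Sigma}|\rho|\times|\pi|$. An execution satisfies $\Sigma$ exactly when
$$a\;\mathsf{VIS}?\;b\;\mathsf{AR}\;c\;\mathsf{VIS}?\;d\implies a\;\mathsf{VIS}\;d\qquad\text{for all }((a,b),(c,d))\in\langle\Sigma\rangle. \tag{$\ddagger$}$$

**Definition 5.** For specification functions $\pi$ and $\rho$, let
$$\mathsf{Src}(\pi)=\{c\mid (c,d)\in|\pi|\text{ for all }d\ne c\},\qquad \mathsf{Tgt}(\rho)=\{b\mid (a,b)\in|\rho|\text{ for all }a\ne b\}.$$
We call $\pi$ *left-anchored* if $(c,d)\in|\pi|\setminus\mathsf{Id}$ implies $c\in\mathsf{Src}(\pi)$. We call $\rho$ *right-anchored* if $(a,b)\in|\rho|\setminus\mathsf{Id}$ implies $b\in\mathsf{Tgt}(\rho)$.

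All the functions of §2.1, and all their unions, are anchored on both sides.

**Definition 6.** $\Sigma$ is *nested* if $\langle\Sigma\rangle=\langle\mathsf{WC}(Y)\cup\{(\rho_1,\pi_1),(\rho_2,\pi_2)\}\rangle$ for some $Y$ and two guarantees such that:

1. $|\rho_2|\subseteq|\rho_1|$ and $|\pi_1|\subseteq|\pi_2|$;
2. if $|\rho_2|\neq\emptyset$, then $\pi_1$ is left-anchored and $\rho_2$ is right-anchored.

Every simple specification is nested: take $|\rho_2|=\emptyset$ and $\pi_2=\pi_1$. Both $\mathsf{PC}{+}1$ and $\mathsf{SI}{+}1$ are nested, with the guarantees
$$(\rho_{\mathsf{Id}},\rho_{\mathsf{SI}})\quad\text{and}\quad(\rho_{\mathsf m},\rho_{\mathsf m}\cup\rho_{\mathsf{SI}}).$$
Another example is a readers–writer token in the style of [13], where a transaction marked $\mathsf w$ may not run concurrently with one marked $\mathsf w$ or $\mathsf r$. Its guarantees are $(\rho_{\mathsf w}\cup\rho_{\mathsf r},\rho_{\mathsf w})$ and $(\rho_{\mathsf w},\rho_{\mathsf w}\cup\rho_{\mathsf r})$.

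**The System of Inequalities.** The system $\mathsf{Sys}_\Sigma(\mathcal G)$ has three unknown relations $X_V,X_A,X_N$ on $\mathcal T$. They approximate visibility, arbitration and *anti-visibility* $\{(T,S)\mid\neg(S\,\mathsf{VIS}\,T)\}$. The following inequalities are always present:

$$\begin{array}{lll}
\text{(V1) } \mathsf{WR}\subseteq X_V & \text{(V2) } X_V;X_V\subseteq X_V & \\
\text{(A1) } \mathsf{WW}\subseteq X_A & \text{(A2) } X_V\subseteq X_A & \text{(A3) } X_A;X_A\subseteq X_A\\
\text{(N1) } \mathsf{RW}\subseteq X_N & \text{(N2) } X_V;X_N\subseteq X_N & \text{(N3) } X_N;X_V\subseteq X_N\\
\text{(A4) } (X_V;X_N)\cap\mathsf{Id}\subseteq X_A. & &
\end{array}$$

Each $(\rho,\pi)\in\Sigma$ contributes four more:

$$\begin{array}{ll}
\text{(V3)} & \rho(X_V);X_A;\pi(X_V)\subseteq X_V\\
\text{(A5)} & (\pi(X_V);X_N;\rho(X_V))\setminus\mathsf{Id}\subseteq X_A\\
\text{(N4)} & (X_A;\pi(X_V);X_N)\cap|\rho|^{-1}\subseteq X_N\\
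\text{(N5)} & (X_N;\rho(X_V);X_A)\cap|\pi|^{-1}\subseteq X_N.
\end{array}$$

Each inequality corresponds to an algebraic law of [10], but (A4), (N4) and (N5) are absent from the system used there. The last four inequalities are conditions on individual elements of $\langle\Sigma\rangle$, so the solutions depend only on $\langle\Sigma\rangle$. All left-hand sides are monotone, so there is a least solution.

**Theorem 7.**

- **Soundness.** Let $\Sigma$ be any x-specification. The visibility, arbitration and anti-visibility relations of an execution that satisfies $\Sigma$ and has graph $\mathcal G$ form a solution of $\mathsf{Sys}_\Sigma(\mathcal G)$.
- **Completeness.** Let $\Sigma$ be nested, and let $(V,A,N)$ be a solution of $\mathsf{Sys}_\Sigma(\mathcal G)$ with $A$ irreflexive. Then some execution with graph $\mathcal G$ satisfies $\Sigma$, and has $V\subseteq\mathsf{VIS}$ and $A\subseteq\mathsf{AR}$.

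**Corollary 8.** Let $\Sigma$ be nested, and let $\delta_\Sigma(\mathcal G)$ be the $X_A$-component of the least solution. Then $\{\delta_\Sigma\}$ is a g-specification accepting exactly the graphs that $\Sigma$ admits. If membership in $\langle\Sigma\rangle$ is decidable in polynomial time, so is admission.

**Proof.** Taking all three unknowns to be $(\mathsf{WR}\cup\mathsf{WW}\cup\mathsf{RW})^*$ gives a solution, so $\{\delta_\Sigma\}$ is a g-specification. Theorem 7 says that it accepts the right graphs. Iteration reaches the least solution within $3|\mathcal T|^2$ rounds. ∎

**Applications.** Consider (†) under $\mathsf{PC}{+}1$. From $T_1\,X_N\,T_2\,X_A\,T_3$, inequality (N5) for the prefix guarantee gives $T_1\,X_N\,T_3$. Inequality (A5) for the colour then gives $T_1\,X_A\,T_3$. By symmetry $T_3\,X_A\,T_1$, so the graph is rejected.

For $\mathsf{PC}{+}1$ and $\mathsf{SI}{+}1$ the test has a closed form. Theorem 7 also applies to $\mathsf{PSI}{+}2$, once a harmless guarantee is added.

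**Theorem 9.**

1. Let $K=\mathsf{WW}\cup(\mathsf{WR};\mathsf{RW}?)$ for $\mathsf{PC}{+}1$, and $K=(\mathsf{WR}\cup\mathsf{WW});\mathsf{RW}?$ for $\mathsf{SI}{+}1$. The model admits $\mathcal G$ if and only if both $K$ and
$$C=([\mathsf m];\mathsf{RW}?;K^*;[\mathsf m])\setminus\mathsf{Id}$$
are acyclic, where $\mathsf m$ is the colour.
2. $\mathsf{PSI}{+}2$, with colours $\mathsf m$ and $\mathsf n$, admits the same graphs as the nested specification
$$\mathsf{PSI}\cup\{(\rho_{\mathsf m}\cup\rho_{\mathsf n},\rho_{\mathsf n}),\ (\rho_{\mathsf m},\rho_{\mathsf m}\cup\rho_{\mathsf n})\}.$$

Call an occurrence of a transaction in a closed walk a *pivot* if the walk enters and leaves it by anti-dependencies, that is, by $\mathsf{RW}$ edges. For $\mathsf{SI}{+}1$, part 1 says that every closed walk has a pivot, and has an unmarked pivot if it visits two distinct marked transactions. We prove part 1 in Appendix B.

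**Proof of Theorem 9(2).** The displayed specification amounts to $\mathsf{PSI}{+}2$ together with $(\rho_{\mathsf m},\rho_{\mathsf n})$. Take an execution of $\mathsf{PSI}{+}2$. Let $b\,B\,a$ hold when $b$ is marked $\mathsf n$, $a$ is marked $\mathsf m$, and the two are distinct and unrelated by $\mathsf{VIS}$.

Suppose that $\mathsf{VIS}\cup B$ has a cycle. It can be written as $b_1\,B\,a_1\,\mathsf{VIS}?\,b_2\,B\,a_2\cdots\mathsf{VIS}?\,b_1$. The $a_i$ form a $\mathsf{VIS}$-chain. If $a_i$ is the greatest, then $a_{i+1}\,\mathsf{VIS}?\,a_i\,\mathsf{VIS}?\,b_{i+1}$, with cyclic indices. This contradicts $b_{i+1}\,B\,a_{i+1}$.

We may therefore replace $\mathsf{AR}$ by a total order extending $\mathsf{VIS}\cup B$. Since $\mathsf{WW}\subseteq\mathsf{VIS}$, the graph is unchanged by Lemma 4. The guarantees of $\mathsf{PSI}{+}2$ only require $\mathsf{VIS}$ to be total on certain sets, so they still hold. The choice of $B$ ensures $(\rho_{\mathsf m},\rho_{\mathsf n})$. ∎

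We now prove Theorem 7.

**Proof of Theorem 7 (Soundness).** The inequalities that do not involve guarantees follow from Definition 1 and Lemma 4. Inequality (V3) is (‡). Inequalities (N4), (A5) and (N5) are the contrapositives of (‡) with respect to its three premises, where (A5) uses the totality of $\mathsf{AR}$. ∎

For completeness, we may assume that $\Sigma=\mathsf{WC}(Y)\cup\{(\rho_1,\pi_1),(\rho_2,\pi_2)\}$, as in Definition 6. Fix the solution $(V,A,N)$. Both $V$ and $A$ are strict partial orders, and $V\subseteq A$.

Write $\mathsf{Src}=\mathsf{Src}(\pi_1)$ and $\mathsf{Tgt}=\mathsf{Tgt}(\rho_2)$. For $k=1,2$, let
$$L_k=V?;\rho_k(V),\qquad R_k=\pi_k(V);V?.$$
Then $L_2\subseteq L_1\subseteq V?$ and $R_1\subseteq R_2\subseteq V?$. Also $V?;L_k=L_k$ and $R_k;V?=R_k$. We shall use four further facts:

$$d\;\mathsf{RW}\;a\implies\neg(a\;V?\;d), \tag{1}$$
$$L_k;A;R_k\subseteq V, \tag{2}$$
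$$R_k;N;L_k\subseteq A?, \tag{3}$$
$$[\mathsf{Src}];V\subseteq R_1,\qquad V;[\mathsf{Tgt}]\subseteq L_2. \tag{4}$$

Fact (1) follows from (N1), (A4) and the irreflexivity of $\mathsf{RW}$ and $A$. Fact (2) follows from (V2) and (V3), fact (3) from (N2), (N3) and (A5), and fact (4) from Definition 5.

The interaction of the two guarantees is captured by the relations
$$\mathsf{Relay}=(R_1;L_2)\cup([\mathsf{Src}];L_2)\cup(R_1;[\mathsf{Tgt}]),\qquad \mathsf{Gap}=R_2;\mathsf{RW};L_1.$$
Informally, a relay passes visibility from the first guarantee to the second. A gap is an interval of the arbitration order in which an anti-dependency forbids this. Note that $\mathsf{Relay}\subseteq V?$. If $|\rho_2|=\emptyset$, then $L_2$, $\mathsf{Tgt}$ and $\mathsf{Relay}$ are empty.

**Lemma 10.**

1. If $c\;\mathsf{Gap}\;b\;A?\;y\;\mathsf{Relay}\;z$ and $y\ne z$, then $c\;A\;z$.
2. If $p\;\mathsf{Relay}\;p$, then at least one of the following holds:
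   - (i) for all $b,c$, if $c\;\mathsf{Gap}\;b\;A?\;p$ then $c\;A?\;p$;
   - (ii) for all $b,c$, if $p\;A?\;c\;\mathsf{Gap}\;b$ then $p\;A?\;b$.

**Proof.** Throughout, expand $c\;\mathsf{Gap}\;b$ as $c\;R_2\;d\;\mathsf{RW}\;a\;L_1\;b$.

*Part 1.* If $y\,R_1\,u$, then $a\,V?\,u$, and $a\,V\,u$ when $y\ne u$. This follows from (2) if $b\,A\,y$, and from $L_1,R_1\subseteq V?$ if $b=y$. We claim that $a\,L_2\,z$, and consider the three kinds of relay.

- If $y\,R_1\,u\,L_2\,z$, then $a\,V?\,u\,L_2\,z$.
- If $y\,R_1\,z$ and $z\in\mathsf{Tgt}$, then $a\,V\,z$, and (4) applies.
- Suppose $y\in\mathsf{Src}$ and $y\,V?\,u\,\rho_2(V)\,z$. If $y\ne u$, then $y\,R_1\,u$ by (4), and we are in the first case. If $y=u$, then $z\in\mathsf{Tgt}$ by anchoring and $y\,R_1\,z$ by (4), so we are in the second case.

Now (N1) and (3) give $c\,A?\,z$. If $c=z$, then $a\,V?\,z\,V?\,d$, contrary to (1).

*Part 2.* As $V$ is a strict order, $p\,R_1\,u\,L_2\,p$ forces $u=p$. So one of two cases applies.

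First suppose that $p\,L_2\,p$, and that $p\,R_1\,p$ or $p\in\mathsf{Src}$. We prove (i). Let $b\,A?\,p$. If $b=p$ or $p\,R_1\,p$, then $a\,V?\,p$ as above. Hence $a\,L_2\,p$, and (3) gives $c\,A?\,p$.

Otherwise $b\,A\,p$ and $p\in\mathsf{Src}$. If $d=p$, then $c\,V?\,p$. If $d\ne p$, then $(p,d)\in|\pi_1|$, and $(d,p)\in N;\rho_1(V);A$ by (N1) and (N3). So (N5) gives $d\,N\,p$. Applying (3) to $c\,R_2\,d\,N\,p\,L_2\,p$ gives $c\,A?\,p$.

Now suppose that $p\,R_1\,p$ and $p\in\mathsf{Tgt}$. We prove (ii). Let $p\,A?\,c$. If $p=c$, then $p\,R_1\,d$, and (3) gives $p\,A?\,b$. If $a=p$, then $p\,V?\,b$.

Otherwise $(a,p)\in|\rho_2|$, and $(p,a)\in A;\pi_2(V);N$ by (N1) and (N2). So (N4) gives $p\,N\,a$. Applying (3) to $p\,R_1\,p\,N\,a\,L_1\,b$ gives $p\,A?\,b$. ∎

The next proposition constructs the arbitration order.

**Proposition 11.** There is a strict total order $<$ on $\mathcal T$ that contains $A$ and has no $b,y,z,c$ with
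$$b<y\;\mathsf{Relay}\;z<c\;\mathsf{Gap}\;b. \tag{5}$$

**Proof.** Form a directed multigraph $H$ on $\mathcal T$. Its edges are $A$ with weight $0$, $\mathsf{Relay}\setminus\mathsf{Id}$ with weight $1$, and $\mathsf{Gap}$ with weight $-1$.

Every nonempty closed walk in $H$ has negative weight. Otherwise, choose one of nonnegative weight with the fewest gap edges. It has a gap edge, because $\mathsf{Relay}\setminus\mathsf{Id}\subseteq A$ and $A$ is acyclic. Its weight then forces it to have a relay edge. Read cyclically, it therefore contains a gap edge, followed by zero or more $A$-edges, followed by a relay edge. Lemma 10(1) replaces this segment by one $A$-edge. The weight is unchanged and there are fewer gap edges, a contradiction.

Add $1/(|\mathcal T|+1)$ to each weight. Simple cycles still have negative weight. So we can define $t(v)$ as the greatest modified weight of a possibly empty walk ending at $v$. For every edge $(u,v)$ of original weight $w$, we have
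$$t(v)>t(u)+w.$$
Order the strongly connected components of $H$ topologically. Order each component by $t$, breaking ties arbitrarily. The resulting order $<$ contains $A$.

Suppose that (5) holds. Then $b<y\le z<c$, and $H$ has an edge from $c$ to $b$. So all four transactions lie in one component. If $y\ne z$, we obtain the contradiction
$$t(b)\le t(y)<t(z)-1\le t(c)-1<t(b).$$

If $y=z=p$, apply Lemma 10(2). In case (i), induction on the length of a walk shows that $q\,A?\,p$ whenever $q$ reaches $p$ in $H$. This contradicts $p<c$. In case (ii), similarly, $p\,A?\,q$ whenever $p$ reaches $q$. This contradicts $b<p$. ∎

Fix such an order, and define
$$E_1=L_1;{<},\qquad E_2=(L_2;{<})\cup(E_1;\mathsf{Relay};{<}),$$
$$J=(E_1;R_1)\cup(E_2;R_2),\qquad \mathsf{VIS}=V\cup J.$$

**Proposition 12.** The relation $\mathsf{VIS}$ is transitive and contained in $<$. Moreover, $\rho_k(\mathsf{VIS});{<};\pi_k(\mathsf{VIS})\subseteq\mathsf{VIS}$ for $k=1,2$.

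**Proof.** The relations $L_k$, $R_k$ and $\mathsf{Relay}$ are contained in $\le$. It follows that
$$E_2\subseteq E_1\subseteq{<},\qquad J\subseteq E_1,\qquad E_k;{\le}=E_k=V?;E_k.$$
In particular, $\mathsf{VIS}\subseteq{<}$ and $E_1;E_1\subseteq E_1$. The three kinds of relay give
$$J;L_2;{<}\subseteq E_2,\qquad E_1;[\mathsf{Src}];L_2;{<}\subseteq E_2,\qquad J;[\mathsf{Tgt}];{<}\subseteq E_2. \tag{6}$$
In the first and third inclusions, the part $E_2;R_2$ of $J$ is absorbed using $E_2;{\le}=E_2$. Since $E_1;E_1;\mathsf{Relay};{<}\subseteq E_2$, the first two inclusions extend to
$$J;E_2\subseteq E_2,\qquad E_1;[\mathsf{Src}];E_2\subseteq E_2. \tag{7}$$

*Transitivity.* We now have $\mathsf{VIS};E_k\subseteq E_k$ for both $k$, and so $\mathsf{VIS};J\subseteq J$. Also $\mathsf{VIS};V\subseteq\mathsf{VIS}$, because $V$ is transitive and $R_k;V\subseteq R_k$.

*The guarantees.* It suffices to prove
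$$\rho_k(\mathsf{VIS});{<}\subseteq E_k\qquad\text{and}\qquad E_k;\pi_k(\mathsf{VIS})\subseteq J.$$
Both inclusions hold by definition with $V$ in place of $\mathsf{VIS}$. It remains to consider $|\rho_k|\cap J$ and $|\pi_k|\cap J$. These relations are irreflexive.

- For $\rho_1$, we have $J;{<}\subseteq E_1$.
- For $\rho_2$, anchoring gives $|\rho_2|\cap J\subseteq J;[\mathsf{Tgt}]$, and (6) applies.
- For $\pi_2$, we have $J\subseteq{<};R_2$, so $E_2;J\subseteq E_2;R_2$.
- For $\pi_1$, the first part of $J$ is covered by $E_1;E_1;R_1\subseteq E_1;R_1$. The second part is empty if $|\rho_2|=\emptyset$. Otherwise anchoring gives $|\pi_1|\cap(E_2;R_2)\subseteq[\mathsf{Src}];E_2;R_2$, and (7) applies. ∎

**Proof of Theorem 7 (Completeness).** Let $\mathsf{AR}$ be $<$. We check the conditions of Lemma 4. The first two follow from (V1) and (A1). For the third, suppose that $d\;\mathsf{RW}\;a$ and $a\;\mathsf{VIS}\;d$. The definition of $\mathsf{VIS}$ leaves three cases.

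- If $a\,V\,d$, we contradict (1).
- If $a\;L_k\;b<c\;R_k\;d$, then (3) gives $c\,A?\,b$, contradicting $b<c$.
- If $a\;L_1\;b<y\;\mathsf{Relay}\;z<c\;R_2\;d$, then $c\;\mathsf{Gap}\;b$, contradicting Proposition 11.

So we have an execution with graph $\mathcal G$. It satisfies the two guarantees by Proposition 12. For $x\in Y$, the restriction of $<$ to the writers of $x$ is $\mathsf{WW}(x)$, which lies in $V$ by (A1) and (V3). Hence $\mathsf{WC}(Y)$ holds too. ∎

## 5 Limits of Algebraic Characterisations

One might hope to handle every x-specification by adding further laws. We show that this is impossible.

A *positive system* is a finite set of inequalities $e\subseteq X_i$ in any number of unknown relations. The expressions $e$ are built from:

- the unknowns;
- $\mathsf{WR}(x)$, $\mathsf{WW}(x)$, $\mathsf{RW}(x)$, and the identities on the readers and on the writers of $x$;
- fixed relations that depend only on the marks of two transactions and on whether they are equal.

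The operations are union, intersection, composition, converse, Kleene star, and union over all objects $x$. The system *characterises* $\Sigma$ if $\Sigma$ admits a graph exactly when a designated component of the least solution is irreflexive. This format covers the systems of §4 for the models of §2.1, as well as cycle conditions given by regular expressions.

Call $\Sigma$ *hard* if its admission problem is NP-complete and no positive system characterises it. The second assertion involves no complexity assumption.

**Theorem 13.** The following x-specifications are hard. Different letters denote different marks.

1. $\mathsf{CC}{+}2$.
2. $\{(\rho_{\mathsf a_1}\cup\rho_{\mathsf a_2}\cup\rho_{\mathsf a_3},\ \rho_{\mathsf b_1}),\ (\rho_{\mathsf a_2}\cup\rho_{\mathsf a_3},\ \rho_{\mathsf b_1}\cup\rho_{\mathsf b_2}),\ (\rho_{\mathsf a_3},\ \rho_{\mathsf b_1}\cup\rho_{\mathsf b_2}\cup\rho_{\mathsf b_3})\}$.
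3. $\{(\rho_{\mathsf a}\cup\rho_{\mathsf c},\ \rho_{\mathsf b}\cup\sigma),\ (\rho_{\mathsf c},\ \rho_{\mathsf b}\cup\sigma\cup\rho_{\mathsf d}\cup\rho_{\mathsf f})\}$, where $|\sigma|$ relates each transaction marked $\mathsf e$ to every other transaction marked $\mathsf f$.
4. $\mathsf{PSI}{+}3$.

The first specification has two anchored guarantees and lacks only the inclusions of Definition 6. The second has inclusions and anchoring, but three guarantees. The third has two guarantees with the inclusions, but its $\pi_1$ is not anchored. Thus each requirement is needed in Theorem 7, whatever positive laws are added.

For one family, nestedness is the exact boundary. A *fence specification* is a finite set of guarantees $(\rho_{\mathsf a},\rho_{\mathsf b})$ in which no mark occurs both on the left and on the right. The left marks act as releases and the right marks as acquires. The *row* of a left mark $\mathsf a$ is $\{\mathsf b\mid(\rho_{\mathsf a},\rho_{\mathsf b})\in\Sigma\}$.

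**Theorem 14.** If the distinct rows of a fence specification form an inclusion chain with at most two members, the specification is nested. Otherwise it is hard.

Both theorems are proved in Appendix A.

## 6 Consistency Models with Several Colours

**Theorem 15.** The admission problem for $\Sigma{+}k$ has the following complexity.

| $\Sigma$ | $k=0$ | $k=1$ | $k=2$ | $k\ge3$ |
|---|---|---|---|---|
| $\mathsf{CC}$ | P | P | **NP-complete** | **NP-complete** |
| $\mathsf{PSI}$ | P | P | **P** | **NP-complete** |
| $\mathsf{PC}$ | P | **P** | **P** | **NP-complete** |
| $\mathsf{SI}$ | P | **P** | **P** | **NP-complete** |

The entries in ordinary type concern simple specifications and follow from [10].

**Proof.** Membership in NP follows by guessing $\mathsf{VIS}$ and $\mathsf{AR}$. Corollary 8 covers $k\le1$, and together with Theorem 9(2) it covers $\mathsf{PSI}{+}2$. Theorem 13 gives hardness for $\mathsf{CC}{+}2$ and $\mathsf{PSI}{+}3$. Propositions 19 and 20 in Appendix B treat $\mathsf{PC}$ and $\mathsf{SI}$ with two and three colours. Hardness passes to larger $k$ by leaving colours unused. ∎

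## 7 Conclusion

The algebraic laws of [10] are complete for all nested specifications, and each requirement in the definition of this class is needed. In particular, the strong correspondence problem now has a solution for every model considered in [10], while Red-Blue consistency with two colours has no solution by positive systems.

We have not classified all x-specifications. Theorem 15 shows that tractability extends beyond the nested class. Models with non-transitive visibility also remain to be treated.

**Related Work.** The framework, the laws, and the idea of solving them as a system are due to Cerone, Gotsman and Yang [10]. They build on Adya's graphs [1] and on the characterisation of snapshot isolation by Cerone and Gotsman [9]. Necessary cycle conditions for $\mathsf{PC}{+}1$ appear in [4] and [10, Appendix C.3], whereas Theorem 9 gives an exact one. Pivots come from Fekete's work on mixing snapshot isolation with two-phase locking [11]. Batty et al. [3] eliminate a total order from the C11 axioms in a related spirit.

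Checking *histories* is NP-complete for serialisability [16], for prefix consistency and snapshot isolation [5], and for mixed isolation levels [6]. In those problems the order of writes is unknown. Our lower bounds hold when the entire dependency graph is given, a setting in which the first three models are tractable. In [6], and in the framework of Xiong et al. [19], a serialisable transaction sees all its predecessors in the commit order. A colour only relates the transactions that carry it.

Several of our tools have precedents. The potential in Proposition 11 is the usual one for difference constraints, and its use recalls the representation of semiorders by unit intervals [18]. The ordering problem of Appendix A resembles queue layouts [14]. Proving inexpressibility through monotone circuits is due to Afrati, Cosmadakis and Yannakakis [2]. Splitting transactions into start and commit events is standard [1, 5]. The frame in Proposition 20 is in the style of reductions from 3-Partition, such as that for constrained level planarity [7].

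## Appendix A. Proofs of the Lower Bounds

### A.1 Encoding Constraints as Dependency Graphs

Let $\Sigma=\Sigma_0\cup\mathsf{WC}(Y)$, where the functions in $\Sigma_0$ depend only on marks and equality.

A *pattern* is a finite set of nodes, possibly marked, with irreflexive relations $P_V,P_A,P_N$. A *model* of the pattern is a strict total order $\mathsf{AR}$ on the nodes and a transitive relation $\mathsf{VIS}\subseteq\mathsf{AR}$ that satisfy $\Sigma_0$ and
$$P_V\subseteq\mathsf{VIS},\qquad P_A\subseteq\mathsf{AR},\qquad \mathsf{VIS}\cap P_N^{-1}=\emptyset.$$

**Lemma 16.** Suppose that $Y=\emptyset$ or $P_A=\emptyset$. From a pattern one can construct, in polynomial time, a dependency graph that $\Sigma$ admits if and only if the pattern has a model.

**Proof.** Take one transaction for each node, with the same marks, and add an unmarked transaction $T_0$. Use a fresh object for each constraint.

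- For $(T,S)\in P_V$, let $T$ write the object and $S$ read it.
- For $(T,S)\in P_A$, let both write it, with $T\,\mathsf{WW}\,S$.
- For $(T,S)\in P_N$, let $T_0$ and $S$ write it, with $T_0\,\mathsf{WW}\,S$, and let $T$ read it from $T_0$.

Away from $T_0$, the relations $\mathsf{WR},\mathsf{WW},\mathsf{RW}$ are exactly $P_V,P_A,P_N$. By Lemma 4, an execution of this graph restricts to a model.

Conversely, extend a model by placing $T_0$ first and making it visible to all other transactions. This preserves (‡) and gives the conditions of Lemma 4. If $Y\ne\emptyset$, then $T_0$ writes every object that has two writers, so $\mathsf{WC}(Y)$ holds. ∎

### A.2 An Ordering Problem

An *instance* consists of a finite set of points and relations $E,I_1,O_1,I_2,O_2$, with $I_1\cup I_2\subseteq E$. A total order puts a pair $(y,z)$ *inside* a pair $(u,w)$ if $u\le y$ and $z\le w$.

A *solution* is a strict total order that contains $E$ and, for $j=1,2$, puts no pair of $I_j$ inside a pair of $O_j$. It is *strong* if it also puts no pair of $I_2$ inside a pair of $O_1$.

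**Lemma 17.** Given an undirected graph $\Gamma$ on $\mathbb Z_n$ and $2\le k\le n$, one can construct an instance in polynomial time with the following properties.

1. If $\Gamma$ has an independent set of size $k$, the instance has a strong solution. Otherwise it has no solution.
2. Only $O_2$ depends on the edges of $\Gamma$. Each potential pair of $O_2$ is either always present, or present exactly when one particular edge is.

**Proof.** A *wire* is a pair $(i,v)\in\{1,\dots,k\}\times\mathbb Z_n$. List all pairs of wires $((i,v),(i',v'))$ with $i<i'$ as $(\omega_t,\omega'_t)$, for $0\le t<m$. Say that $t$ is *bad* if the corresponding vertices $v,v'$ are equal or adjacent.

For each wire $\omega$ and each *level* $0\le t\le m+1$, take two points $l^t_\omega$ and $h^t_\omega$. Define
$$I_1=\{(h^t_\omega,h^{t+1}_\omega)\mid t\le m,\ \omega\text{ a wire}\},\qquad O_1=\{(l^t_\omega,l^{t+1}_\omega)\mid t\le m,\ \omega\text{ a wire}\},$$
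$$I_2=\{(h^t_{\omega_t},l^{t+2}_{\omega'_t})\mid t<m\},\qquad O_2=\{(l^t_{\omega_t},h^{t+2}_{\omega'_t})\mid t\text{ bad}\}.$$
Let $E$ consist of $I_1$, $I_2$ and all pairs $(l^0_{i,v},h^0_{i,v+1})$. Property 2 is immediate.

Say that $\omega$ is *on* at level $t$ if $l^t_\omega<h^t_\omega$. In a solution, for each $i$ some wire $(i,v_i)$ is on at level $0$. Otherwise the inequalities $h^0_{i,v}<l^0_{i,v}<h^0_{i,v+1}$ would form a cycle. The first family of constraints ensures that a wire that is on at one level is on at the next. The second ensures that the two wires of a bad $t$ are not both on at level $0$. So $v_1,\dots,v_k$ are distinct and independent.

Conversely, let $v_1,\dots,v_k$ be distinct and independent. Arrange the levels in increasing order. Within each level, group the points by $i$, in increasing order. Order group $i$ as
$$l_{i,v},\ h_{i,v+1},\ l_{i,v+1},\ h_{i,v+2},\ \dots,\ l_{i,v-1},\ h_{i,v},\qquad\text{where }v=v_i.$$
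This order contains $E$, and exactly the wires $(i,v_i)$ are on.

A pair of $I_2$ advances two levels, so it is not inside a pair of $O_1$. A pair of $I_j$ can only be inside a pair of $O_j$ that starts at the same level. For $j=1$, this would require two consecutive levels to be ordered differently. For $j=2$, it would require both wires of a bad $t$ to be on. So the solution is strong. ∎

### A.3 Proofs of Theorems 13 and 14

Suppose first that a fence specification has rows $r\subseteq r'$, possibly equal, and no others. Let $\rho_1$ be the union of $\rho_{\mathsf a}$ over all left marks, and $\rho_2$ the union over those with row $r'$. Let $\pi_1$ and $\pi_2$ be the unions of $\rho_{\mathsf b}$ over $r$ and $r'$. These functions show that the specification is nested. The empty specification is simple.

For each remaining specification, we turn an instance into a pattern so that a model yields a solution and a strong solution yields a model. By Lemmas 16 and 17, this proves NP-hardness. Membership in NP follows by guessing the execution.

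**The Common Construction.** For $j=1,2$, we shall choose marks $(\alpha_j,\beta_j,\gamma_j,\delta_j)$. The points become unmarked nodes, and $E\subseteq P_A$. We add fresh nodes as follows.

- For $(y,z)\in I_j$, add $y'$ marked $\beta_j$ and $z'$ marked $\gamma_j$, with $y\;P_A\;y'\;P_V\;z'\;P_A\;z$.
- For $(u,w)\in O_j$, add $u'$ marked $\alpha_j$ and $w'$ marked $\delta_j$, with $u'\,P_A\,u$, $w\,P_A\,w'$ and $w'\,P_N\,u'$.

In each case below, the guarantees ensure that for nodes of the same family $j$,
$$u'\;\mathsf{AR}\;y'\;\mathsf{VIS}\;z'\;\mathsf{AR}\;w'\implies u'\;\mathsf{VIS}\;w'. \tag{8}$$
So the arbitration order of a model restricts to a solution.

Conversely, given a strong solution, define $\mathsf{AR}$ by inserting each $u'$ and $z'$ just before its point, and each $y'$ and $w'$ just after its point. Then $P_A\cup P_V\subseteq\mathsf{AR}$. For nodes of either family,
$$u'\;\mathsf{AR}\;y'\text{ and }z'\;\mathsf{AR}\;w'\implies(y,z)\text{ is inside }(u,w). \tag{9}$$
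It remains to define $\mathsf{VIS}$.

**Two Colours and Fence Specifications.** A fence specification that fails the condition of Theorem 14 has either two incomparable rows or a chain of three rows.

In the first case, there are guarantees on the pairs of marks $(\mathsf a,\mathsf b)$ and $(\mathsf c,\mathsf d)$, but none on $(\mathsf a,\mathsf d)$ or $(\mathsf c,\mathsf b)$. In the second, there are marks $\mathsf a_1,\mathsf a_2,\mathsf a_3,\mathsf b_1,\mathsf b_2,\mathsf b_3$ with a guarantee on $(\mathsf a_i,\mathsf b_j)$ exactly when $j\le i$. The second case includes Theorem 13(2), once its unions are expanded.

We choose the marks, and two auxiliary sets $Z_1,Z_2$, as follows.

| Case | $(\alpha_1,\beta_1,\gamma_1,\delta_1)$ | $(\alpha_2,\beta_2,\gamma_2,\delta_2)$ | $Z_1$ | $Z_2$ |
|---|---|---|---|---|
| $\mathsf{CC}{+}2$ | $\mathsf{m,m,n,n}$ | $\mathsf{n,n,m,m}$ | $\mathsf m$ | $\mathsf n$ |
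| Incomparable rows | $\mathsf{a,b,c,d}$ | $\mathsf{c,d,a,b}$ | $\mathsf{a,b}$ | $\mathsf{c,d}$ |
| Three rows | $\mathsf{a_1,b_1,a_2,b_2}$ | $\mathsf{a_2,b_2,a_3,b_3}$ | $\mathsf{a_1,b_1}$ | $\mathsf{a_1,b_1,a_2,b_2}$ |

There are guarantees on $(\alpha_j,\beta_j)$ and $(\gamma_j,\delta_j)$, which gives (8). Let $Q$ relate two nodes when there is a guarantee on their pair of marks, and put
$$\mathsf{VIS}=(P_V\cup(\mathsf{AR}\cap Q))^+.$$
This satisfies the guarantees.

In each row of the table, $\alpha_j\in Z_j$ and $\delta_j\notin Z_j$. The only generating edges that lead from a mark in $Z_j$ to a mark outside it are the edges $y'\,P_V\,z'$ of family $j$. So a path from $u'$ to $w'$, for $(u,w)\in O_j$, must use such an edge. By (9), it would put a pair of $I_j$ inside $(u,w)$. Hence no constraint of $P_N$ is violated.

**Theorem 13(3).** Use $(\mathsf{a,e,c,f})$ for family 1 and $(\mathsf{a,b,c,d})$ for family 2. In (8), the second guarantee gives $z'\,\mathsf{VIS}\,w'$. For family 1, we then have $y'\,\sigma(\mathsf{VIS})\,w'$, and the first guarantee gives $u'\,\mathsf{VIS}\,w'$. For family 2, the first guarantee gives $u'\,\mathsf{VIS}\,y'$. So (8) holds.

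Let $Q$ relate nodes whose marks are $(\mathsf{a,b})$, $(\mathsf{c,b})$, $(\mathsf{c,d})$ or $(\mathsf{c,f})$. Put
$$W=(P_V\cup(\mathsf{AR}\cap Q))^+,\qquad \mathsf{VIS}=W\cup([\mathsf a];\mathsf{AR};[\mathsf e];W;[\mathsf f]).$$
No edge enters an $\mathsf a$-node or leaves an $\mathsf f$-node, so $\mathsf{VIS}$ is transitive. The second term ensures $(\rho_{\mathsf a},\sigma)$. The pairs in $Q$ ensure the other parts of the guarantees, including $(\rho_{\mathsf c},\sigma)$, which follows from $(\rho_{\mathsf c},\rho_{\mathsf f})$.

Suppose that $u'\,\mathsf{VIS}\,w'$ for some $(u,w)\in O_1\cup O_2$. If $u'\,W\,w'$, the path begins by going to a $\mathsf b$-node and then following its $P_V$-edge. By (9), a pair of $I_2$ is inside $(u,w)$, which a strong solution excludes.

Otherwise $w'$ is marked $\mathsf f$, so $(u,w)\in O_1$, and $u'\,\mathsf{AR}\,y'\,W\,w'$ for an $\mathsf e$-node $y'$. The path from $y'$ begins with its $P_V$-edge. This puts a pair of $I_1$ inside $(u,w)$, which is also excluded.

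**Theorem 13(4).** Here we need $P_A=\emptyset$, so we use a different construction. Call the colours $0,1,2$. Give all points colour $0$, and let $E\subseteq P_V$.

- For $(y,z)\in I_j$, add a node $r$ of colour $j$, with $y\,P_V\,r\,P_V\,z$.
- For $(u,w)\in O_j$, add a node $o$ of colour $j$, with $o\,P_N\,u$ and $w\,P_N\,o$.

In a model, $\mathsf{VIS}$ totally orders the points. If $(y,z)$ were inside $(u,w)$, we would have $u\,\mathsf{VIS}\,r\,\mathsf{VIS}\,w$. Since $r$ and $o$ share a colour, either $u\,\mathsf{VIS}\,o$ or $o\,\mathsf{VIS}\,w$ would follow. Both are forbidden, so we have a solution.

Conversely, take a solution. Just after each point $p$, insert first the nodes $o$ with $u=p$, and then the nodes $r$ with $y=p$. This defines $\mathsf{AR}$, and $o\,\mathsf{AR}\,r$ holds exactly when $u\le y$. Let $\mathsf{VIS}$ be the transitive closure of $P_V$ together with the $\mathsf{AR}$-edges between nodes of the same colour.

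A path from $u$ to $o$ would enter the colour of $o$ by an edge $y\,P_V\,r$, with $u\le y$ and $r\,\mathsf{AR}\,o$. This is impossible. A path from $o$ to $w$ would leave that colour by an edge $r\,P_V\,z$, with $o\,\mathsf{AR}\,r$ and $z\le w$. This would put $(y,z)$ inside $(u,w)$. So we have a model.

**No Positive System Exists.** We use Razborov's theorem [17]: the size of monotone Boolean circuits deciding whether an $n$-vertex graph has a $k$-clique is not bounded by any polynomial in $n$, uniformly for $k\le n$.

Fix $n$ and $k$. In each construction above, create the nodes and the $P_A$-constraints for every potential pair of $O_2$, but include the $P_N$-constraints only for the actual pairs. The preceding arguments are unaffected.

The nodes and their marks are now independent of $\Gamma$. An edge of $\Gamma$ only adds the operations on certain objects in Lemma 16. So every entry of every input relation of a positive system is a constant or an edge variable of $\Gamma$.

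Every operation allowed in a positive system has monotone circuits of polynomial size. There are polynomially many objects in use, and all unused objects behave alike. With $q$ unknowns and $\nu$ transactions, iteration reaches the least solution within $q\nu^2$ rounds.

A system characterising $\Sigma$ would therefore give monotone circuits of polynomial size for "$\Gamma$ has no independent set of size $k$". Exchanging AND with OR, and $0$ with $1$, turns these into monotone circuits for $k$-clique. This contradicts Razborov's theorem, and completes the proofs of Theorems 13 and 14. ∎

## Appendix B. Proofs for Models with the Prefix Guarantee

Let $\Sigma$ be $\mathsf{PC}{+}k$ or $\mathsf{SI}{+}k$. Put $D=\mathsf{WR}$ in the first case and $D=\mathsf{WR}\cup\mathsf{WW}$ in the second.

The *event graph* of $\mathcal G$ has a start event $s(T)$ and a commit event $c(T)$ for each transaction. Its edges are:

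- $s(T)\to c(T)$, for every $T$;
- $c(T)\to s(S)$, if $T\,D\,S$;
- $c(T)\to c(S)$, if $T\,\mathsf{WW}\,S$;
- $s(T)\to c(S)$, if $T\,\mathsf{RW}\,S$.

A *schedule* is a total order extending these edges in which distinct transactions that share a colour have disjoint intervals $[s(T),c(T)]$.

**Lemma 18.** $\Sigma$ admits $\mathcal G$ if and only if $\mathcal G$ has a schedule.

**Proof.** Given a schedule, let $\mathsf{AR}$ be the order of commits, and let $T\,\mathsf{VIS}\,S$ mean $c(T)<s(S)$. Then $\mathsf{VIS}\subseteq\mathsf{AR}$ and $\mathsf{AR};\mathsf{VIS}\subseteq\mathsf{VIS}$, so $\mathsf{VIS}$ is transitive and the prefix guarantee holds. The edges give the conditions of Lemma 4 and, for $\mathsf{SI}$, write conflict detection. Disjointness gives the colour guarantees.

Given an execution, order the commits by $\mathsf{AR}$. The transactions visible to $S$ form a prefix that does not contain $S$. Insert $s(S)$ after the commits of this prefix and before all other commits. Then $c(T)<s(S)$ holds exactly when $T\,\mathsf{VIS}\,S$. Lemma 4 and the guarantees show that this order is a schedule. ∎

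**Proof of Theorem 9(1).** In both models, $K=\mathsf{WW}\cup(D;\mathsf{RW}?)$. The event graph has a nonempty path from $c(T)$ to $c(S)$ exactly when $T\,K^+\,S$. It has a path from $s(T)$ to $c(S)$ exactly when $T\,(\mathsf{RW}?;K^*)\,S$. Every cycle contains a commit, so the event graph is acyclic exactly when $K$ is.

In a schedule, $T\,C\,S$ implies $s(T)<c(S)$. Disjointness then gives $c(T)<s(S)$. So both $K$ and $C$ are acyclic.

Conversely, suppose that both are acyclic. Extend $C$ to a strict total order $\prec$ on the marked transactions, and add an edge $c(T)\to s(S)$ whenever $T\prec S$. A cycle would have to use new edges. If $c(T)\to s(S)$ and $c(T')\to s(S')$ are successive new edges on it, then $S\,C?\,T'$, so $T\prec T'$. This cannot hold all the way round the cycle. Any topological order of the enlarged graph is therefore a schedule. ∎

**Proposition 19.** Admission for $\mathsf{PC}{+}2$ and $\mathsf{SI}{+}2$ is decidable in polynomial time.

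**Proof.** Reject if the event graph is cyclic. Otherwise restrict its reachability order to the events of coloured transactions. Every linear extension of this restriction extends to a topological order of the whole graph, so we may ignore the other events.

A transaction is *open* in a set of events if the set contains its start but not its commit. A *state* is a downward closed set with at most one open transaction of each colour. It is *closed* if no transaction is open. It is *live* if the remaining events can be added one at a time, passing only through states. A schedule exists exactly when $\emptyset$ is live.

We use the following observation.

> (∗) Let $U\subseteq U'$ be states, with $U$ live. If every transaction open in $U'$ is open in $U$, then $U'$ is live.

To see this, let $U=U_0\subset U_1\subset\cdots$ be a completion. A transaction open in $U'\cup U_i$ has its start in $U_i$: if its start is in $U'$, it is open in $U'$, and hence has started in $U$. So it is open in $U_i$. Thus the sets $U'\cup U_i$ are states and give a completion of $U'$.

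From a closed state, try each possible next start event $s(T)$. For each, run the following procedure, which maintains a state whose only open transaction is $T$.

1. If $c(T)$ can be added, add it and report success.
2. Otherwise, if $s(S)$ and then $c(S)$ can be added for some $S$, add them and repeat.
3. Otherwise, if $s(S)$ and then $c(T)$ can be added for some $S$, add them and repeat with $S$ in the role of $T$.
4. Otherwise, report failure.

Step 2 preserves liveness by (∗). Suppose that the state is live and that steps 1 and 2 do not apply. A completion must begin with $s(S)$, for some $S$ sharing no colour with $T$. Both colours are then occupied, so the next event is $c(S)$ or $c(T)$. It is not $c(S)$, since step 2 does not apply. So step 3 applies. Its choice of $S$ is unique, because $s(S)$ is the only missing predecessor of $c(T)$. Hence step 3 follows the completion and preserves liveness.

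Consequently, from a live closed state that does not yet contain all events, some trial succeeds. Any successful trial gives a larger closed state, which is live by (∗). Iterating from $\emptyset$, we either construct a schedule or correctly conclude that there is none. Each trial and each iteration adds events, so the running time is polynomial. ∎

**Proposition 20.** Admission for $\mathsf{PC}{+}3$ and $\mathsf{SI}{+}3$ is NP-hard.

**Proof.** We reduce from sequencing with release times and deadlines, which is strongly NP-complete [12, problem SS1]. Each task $j$ has an integer length $\ell_j\ge1$, release time $r_j\ge0$ and deadline $d_j$, all given in unary. The question is whether there are integers $\tau_j\ge r_j$ with $\tau_j+\ell_j\le d_j$ such that the intervals $[\tau_j,\tau_j+\ell_j)$ are pairwise disjoint. We may assume $r_j+\ell_j\le d_j$. Let $n=\max_j d_j$.

The graphs built in Lemma 16 let us impose $c(T)<s(S)$ through $P_V$, and $s(T)<c(S)$ through $P_N$. The extra transaction $T_0$ can always run first. By Lemma 18, it suffices to describe constraints of these two forms.

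Take a *frame* $F_{-1},F_0,\dots,F_{2n+1}$. Even indices have colour $1$ and odd indices have colour $2$. Require
$$s(F_{i+1})<c(F_i),\qquad c(F_i)<s(F_{i+2})$$
whenever the indices exist. For $0\le i\le2n$, let *zone* $i$ be the stretch between $c(F_{i-1})$ and $s(F_{i+1})$. The zones are disjoint and occur in increasing order. Zone $i$ lies within $F_i$ and meets no other frame transaction.

For each task $j$, take a transaction $G_j$ of colour $3$, and transactions $Q_{j,0},\dots,Q_{j,2\ell_j}$. Give $Q_{j,i}$ colour $2$ if $i$ is even and colour $1$ if $i$ is odd. Require $c(Q_{j,i})<s(Q_{j,i+1})$ for $i<2\ell_j$, and
$$c(F_{2r_j-1})<s(Q_{j,0}),\qquad c(Q_{j,2\ell_j})<s(F_{2d_j+1}),$$
$$s(G_j)<c(Q_{j,0}),\qquad s(Q_{j,2\ell_j})<c(G_j).$$

In a schedule, each $Q_{j,i}$ lies between $c(F_{-1})$ and $s(F_{2n+1})$, and avoids the frame transactions of its own colour. It therefore lies within a zone whose index has the parity of $i$. Let $Q_{j,0}$ lie in zone $2\tau_j$ and $Q_{j,2\ell_j}$ in zone $2\tau'_j$. The zone index increases strictly with $i$, so
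$$r_j\le\tau_j,\qquad \tau_j+\ell_j\le\tau'_j\le d_j.$$
The intervals of the $G_j$ are disjoint. If $G_j$ precedes $G_{j'}$, then $s(Q_{j,2\ell_j})<c(Q_{j',0})$, and so $\tau'_j\le\tau_{j'}$. Thus the $\tau_j$ solve the sequencing instance.

Conversely, given such start times, order the frame as required and run $Q_{j,i}$ within zone $2\tau_j+i$. Start $G_j$ just before $Q_{j,0}$, and commit it just after $Q_{j,2\ell_j}$. Two tasks share a zone only when one ends at the time the other begins. In that case, place all the events of the earlier task first. The result is a schedule. ∎
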